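\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{{\bf k}}
\newcommand{\kb}{\overline{\bf k}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}^{\infty}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Fix}{Fix}
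\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Simple groups acting on surfaces]{Simple groups of birational transformations of surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field $\kk$ we classify the non-abelian simple groups, finite or infinite, that act by birational transformations on a surface over $\kk$. For the projective plane they are the simple subgroups of $\PGL_3(\kk)$, of $\PGL_2(\kk(t))$ and of $\PGL_2$ over quadratic extensions of $\kk$, together with at most three finite groups. This extends a theorem of Urech on compact K\"ahler surfaces, from which we also remove the K\"ahler hypothesis. In positive characteristic we construct simple subgroups of the plane Cremona group of a type that does not exist over $\C$.
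\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The group $\Bir(S)$ of birational transformations of a surface $S$ over a field $\kk$ is largest when $S$ is rational, where it is the {\it plane Cremona group} $\Cr_2(\kk)=\Bir(\p^2_{\kk})$. By means of its action on an infinite dimensional hyperbolic space $\h$, Cantat and Lamy proved that $\Cr_2(\kk)$ is not simple if $\kk$ is algebraically closed (\cite{CL}), and Lonjou extended this to all fields (\cite{Lon}). Urech then classified the simple groups that act birationally on compact K\"ahler surfaces (\cite[Theorem 1.1]{Ure}). The main part of his theorem says that a simple group embeds into $\Cr_2(\C)$ exactly when it embeds into $\PGL_3(\C)$. Over other fields he treated the finitely generated simple groups and showed that they are finite.

We give the classification over every field, with no assumption of finite generation. Curves and surfaces are geometrically integral, {\it rational} means rational over the base field, and the Kodaira dimension is that of a smooth projective model over the algebraic closure $\kb$. For a central simple algebra $A$ with center $E$ we write $\PGL_1(A)=A^\times/E^\times$. A group $G$ is {\it exceptional for $\kk$} if
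\[
G\simeq\mathcal{A}_5,\quad\text{or}\quad \car(\kk)=2 \text{ and } G\simeq\mathcal{A}_6,\quad\text{or}\quad \F_4\subset\kk \text{ and } G\simeq\PSU_4(2).
\]

\begin{theorem}\label{mainthm}
Let $\kk$ be any field and let $G$ be a non-abelian simple group.
\begin{enumerate}
\item $G$ embeds into $\Cr_2(\kk)$ if and only if $G$ is exceptional for $\kk$ or embeds into one of the groups
\[
\PGL_3(\kk),\qquad \PGL_2(\kk(t)),\qquad \PGL_2(L),
\]
where $L$ is a separable quadratic extension of $\kk$.
\item $G$ embeds into $\Bir(S)$ for some geometrically rational surface $S$ over $\kk$ if and only if $G$ is exceptional for $\kk$ or embeds into $\PGL_1(A)$, where $A$ has degree $3$ over $\kk$, or degree $2$ over the function field of a smooth conic over $\kk$, or degree $2$ over a separable quadratic extension of $\kk$.
\item $G$ embeds into $\Bir(S)$ for some surface $S$ over $\kk$ of negative Kodaira dimension that is not geometrically rational if and only if $G$ is finite or embeds into $\PGL_2(\kk(C))$ for a smooth projective curve $C$ of positive genus.
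\item $G$ embeds into $\Bir(S)$ for some surface $S$ over $\kk$ of non-negative Kodaira dimension if and only if $G$ is finite.
\end{enumerate}
\end{theorem}

Suppose that $\kk$ is algebraically closed and of infinite transcendence degree over its prime field. Then $\kk(t)$ embeds into $\kk$, and all the groups in (1) apart from $\PSU_4(2)$ embed into $\PGL_3(\kk)$. For $\kk=\C$ we recover Urech's statement. For general $\kk$ the two additional families are needed: $\PSL_2(\overline{\F}_p(t))$ does not embed into the torsion group $\PGL_3(\overline{\F}_p)$, and for $q\geq 4$ the group $\PSL_2(\F_{q^2})$ embeds neither into $\PGL_3(\F_q)$ nor into $\PGL_2(\F_q(t))$ (Lemma~\ref{traces}).

The substance of Theorem \ref{mainthm} concerns infinite groups. For finite groups we follow the method of Dolgachev and Iskovskikh (\cite{DI}) and use the results of Dolgachev and Duncan on cubic surfaces (\cite{DD}). For cyclic groups of prime order, which we leave aside, see \cite{DIprime}.

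We deduce parts (1) and (2) from a description up to conjugacy. The terminology is recalled in Section \ref{prelim}.

\begin{theorem}\label{structure}
Let $S$ be a geometrically rational surface over a perfect field $\kk$ and let $G\subset\Bir(S)$ be a non-abelian simple group. Then $G$ contains no loxodromic element, and one of the following holds:
\begin{enumerate}
\item $G$ is conjugate over $\kk$ to a group of automorphisms of a del Pezzo surface;
\item $G$ preserves a conic fibration defined over $\kk$;
\item $\car(\kk)=p>0$ and $G\simeq\PSL_2(F)$ for an infinite subfield $F\subset\kk$ that is algebraic over $\F_p$.
\end{enumerate}
\end{theorem}

Over $\C$, a simple subgroup of the Cremona group has bounded degree or preserves a rational fibration (\cite[Theorem 1.2]{Ure}). This dichotomy fails over every algebraically closed field of positive characteristic. In fact, each group in case (3) gives a counterexample:

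\begin{theorem}\label{exotic}
Let $F$ be an infinite algebraic extension of $\F_p$ and $\kk$ a field containing $F$. Then $\Cr_2(\kk)$ has a subgroup isomorphic to $\PSL_2(F)$ that has unbounded degree and preserves no fibration over $\kb$.
\end{theorem}

The exclusion of loxodromic elements in \cite{Ure} relies on the fact that, over $\C$, small cancellation applies to a power of every loxodromic element that is not conjugate to a monomial map (\cite{SB}). In positive characteristic there are further exceptions, which were classified by Cantat, Guirardel and Lonjou (\cite{CGL}). Our argument needs no list of exceptions. It consists in choosing a loxodromic element for which the pointwise stabilizer of the axis has minimal dimension.

\begin{theorem}\label{loxomain}
Let $\kk$ be any field and let $G\subset\Cr_2(\kk)$ contain a loxodromic element. Then $G$ has a normal subgroup $R$ of bounded degree such that $G/R$ is either infinite and virtually cyclic, or acylindrically hyperbolic. The group $G$ is not simple.
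\end{theorem}

Finally, we treat the compact complex surfaces that are not covered by \cite{Ure}.

\begin{theorem}\label{nonkahler}
A simple group acts non-trivially by bimeromorphic transformations on some non-K\"ahler compact complex surface if and only if it is finite or embeds into $\PGL_2(\C)$.
\end{theorem}

Together with Urech's theorem, this shows that the infinite simple groups acting on compact complex surfaces are exactly the infinite simple subgroups of $\PGL_3(\C)$. Automorphism groups of non-K\"ahler surfaces have been studied by Prokhorov and Shramov (\cite{PS}) and by Jia (\cite{Jia}). As in those works, the delicate case is that of a surface of class VII with $b_2>0$ and without curves. The global spherical shell conjecture, a proof of which has been announced in \cite{GSS}, implies that there is no such surface. Our proof does not use it.

Like the theorem of Urech, our results reduce the problem to explicit linear groups. We do not classify the simple subgroups of these linear groups. In particular, we do not answer his question whether $\PSL_2(\Q)$ has a proper infinite simple subgroup.

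\section{Preliminaries}\label{prelim}

\subsection{Simple groups}
Let $G$ be a non-abelian simple group. We use the following remarks without comment. If $G$ lies in an extension of two groups, it embeds into one of them. Every homomorphism from $G$ to a solvable group is trivial. If $G$ is infinite, the same holds for homomorphisms to virtually solvable groups and to residually finite groups. An infinite simple group therefore acts trivially on finite sets, on finitely generated abelian groups and on smooth projective curves of positive genus.

\begin{lemma}\label{fixedpoint}
Let $G$ be a non-abelian simple group of automorphisms of a smooth surface over $\kk$, or of a connected complex surface if $\kk=\C$. If $G$ fixes a $\kk$-point $x$, then $G$ acts faithfully on the projectivized tangent plane at $x$. In particular, $G$ embeds into $\PGL_2(\kk)$.
\end{lemma}

\begin{proof}
Let $(\OO,\m)$ be the local ring at $x$. If the claim fails, $G$ acts on $\m/\m^2$ by scalars, hence trivially. It then acts on each $\OO/\m^n$ by unipotent triangular matrices, hence trivially. As $\bigcap\m^n=0$, it acts trivially on $\OO$, a contradiction.
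\end{proof}

\subsection{The Picard-Manin space}
Let $X$ be a smooth projective rational surface over an algebraically closed field. We refer to \cite{Can11} and \cite{Can18} for the following facts. The completed Picard-Manin space of $X$ consists of the sums $v+\sum a_xe_x$, where $v\in\NS(X)\otimes\R$, the index $x$ runs over the proper and infinitely near points of $X$, the $e_x$ are the exceptional classes, and $\sum a_x^2<\infty$. One sheet of the hyperboloid $z\cdot z=1$, with the metric given by $\cosh d(z,z')=z\cdot z'$, is a complete $\mathrm{CAT}(-1)$ space $\h$ on which $\Bir(X)$ acts by isometries. If $\ell$ is the class of a line in $\p^2$, then $\cosh d(\ell,f\ell)=\deg(f)$.

A birational map is {\it elliptic, parabolic} or {\it loxodromic} according to the type of its isometry. It is elliptic if and only if its iterates have bounded degree. A loxodromic element $g$ translates along an axis $\Ax(g)$, from the repelling point $g^-\in\partial\h$ to the attracting point $g^+$. By the {\it gap property} (\cite{BC}), the translation lengths of loxodromic elements are bounded below by a positive constant.

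A subgroup is {\it bounded} if its elements have bounded degree or, equivalently, if it fixes a point of $\h$. A group of isometries of $\h$ without loxodromic elements fixes a point of $\h\cup\partial\h$ (\cite[Th\'eor\`eme 6.6]{Can11}). For a geometrically rational surface over an arbitrary field $\kk$, all these notions refer to the action over $\kb$.

\subsection{Groups preserving a fibration}
A {\it fibration} of a surface $S$ over $\kk$ is a dominant rational map $S\dashrightarrow B$ to a curve such that $\kk(B)$ is algebraically closed in $\kk(S)$. We identify it with the subfield $\kk(B)$. It is a {\it conic fibration} if $\kk(S)$ is the function field of a smooth conic over $\kk(B)$.

Assume that $\kk$ is algebraically closed and $S$ is rational. By Tsen's theorem, a group preserving a conic fibration is conjugate to a subgroup of the de Jonqui\`eres group $\J\simeq\PGL_2(\kk)\ltimes\PGL_2(\kk(t))$. The class of a general fiber of a fibration is an isotropic vector of the Picard-Manin space, and the classes of two distinct fibrations have positive intersection. Hence a group preserves a fibration as soon as it fixes the corresponding point of $\partial\h$. Moreover, {\it a group that preserves two distinct fibrations is bounded}, since it fixes the sum of their classes.

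By theorems of Gizatullin, Cantat, and Diller and Favre, a parabolic element preserves a conic fibration or a fibration whose generic fiber is a regular curve of arithmetic genus one. This holds in all characteristics (see \cite[Theorem 4.6]{Can18}).

\begin{lemma}\label{descent}
Let $S$ be a surface over a perfect field $\kk$. If $G\subset\Bir(S)$ preserves exactly one conic fibration of $S_{\kb}$, then this fibration comes from a $G$-invariant conic fibration of $S$.
\end{lemma}

\begin{proof}
The actions of $G$ and $\Gal(\kb/\kk)$ on $\kb(S)$ commute. So the subfield defining the fibration is Galois invariant, and it equals $E\otimes_{\kk}\kb$ for a $G$-invariant subfield $E\subset\kk(S)$. The regular projective curve over $E$ with function field $\kk(S)$ remains regular over the separable extension $E\otimes_{\kk}\kb$, where it is a smooth conic. It is therefore a smooth conic over $E$.
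\end{proof}

\subsection{Bounded groups}
Let $\kk$ be algebraically closed. We use the following properties of the Zariski topology on $\Cr_2(\kk)$, due to Blanc and Furter (\cite{BF}). Translations and inversion are homeomorphisms. The set $\Cr_2(\kk)_{\leq d}$ of elements of degree at most $d$ is closed. It is a continuous image of an algebraic variety, hence Noetherian. The closure of a bounded subgroup is a bounded subgroup, and it is an algebraic group acting rationally on $\p^2$ whose Zariski topology is the induced one. We denote the neutral component of such an {\it algebraic subgroup} $H$ by $H^0$.

\begin{theorem}[Lonjou, Przytycki and Urech, {\cite[Theorem 1.1]{LPU}}]\label{lpu}
Over any field $\kk$, a finitely generated subgroup of $\Cr_2(\kk)$ consisting of elliptic elements is bounded.
\end{theorem}

The next statement combines known results.

\begin{theorem}\label{mmp}
Let $S$ be a geometrically rational surface over a perfect field $\kk$. A bounded subgroup $G\subset\Bir(S)$ preserves a conic fibration defined over $\kk$, or is conjugate over $\kk$ to a group of automorphisms of a del Pezzo surface.
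\end{theorem}

\begin{proof}
Over $\kb$, a bounded group is conjugate to a group of automorphisms of a smooth projective surface, by the theorems of Weil and Sumihiro (see \cite[Section 1.1]{LPU}). By \cite[Theorem 1.3]{LU}, the same is then true over $\kk$, say $G\subset\aut(X)$. Since $G$ is bounded, every ample class in $\NS(X_{\kb})$ has a finite orbit, so $G$ acts on $\NS(X_{\kb})$ through a finite group. The equivariant minimal model program (\cite{Isk}) now ends with a del Pezzo surface or with a conic bundle, whose generic fiber is smooth because $\kk$ is perfect.
\end{proof}

We also need a case of the classical Noether-Fano inequality.

\begin{lemma}\label{noether}
Let $X$ and $X'$ be del Pezzo surfaces of the same degree $d$ over a perfect field $\kk$, with $\Pic(X)$ of rank one. Let $\Gamma$ act on both by automorphisms, and assume that every orbit in $X(\kb)$ has at least $d$ points. Then every $\Gamma$-equivariant birational map $\varphi\colon X\dashrightarrow X'$ over $\kk$ is an isomorphism.
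\end{lemma}

\begin{proof}
In the Picard-Manin space, $\varphi^*(-K_{X'})=-nK_X-\sum m_xe_x$ with $n\in\Q$ and $m_x\geq0$, and this class is $\Gamma$-invariant. Its self-intersection and its intersection with the canonical class of a resolution give
\[
\sum m_x^2=d(n^2-1),\qquad \sum m_x=d(n-1).
\]
If some $m_x$ is positive, the largest one is at least $n+1$. It is attained at a proper point, whose orbit has at most $d(n-1)/(n+1)<d$ elements. So all the $m_x$ vanish and $\varphi$ is a morphism. It is an isomorphism since $K_X^2=K_{X'}^2$.
\end{proof}

\subsection{Small cancellation}
Let a group $G$ act by isometries on a geodesic Gromov hyperbolic space $Y$, and let $z\in Y$. A loxodromic element $g\in G$ has the {\it WPD property} if for every $r>0$ there is an $N$ such that only finitely many elements of $G$ move both $z$ and $g^Nz$ by at most $r$. This does not depend on $z$.

\begin{theorem}[\cite{DGO}, {\cite[Theorem 1.2]{Osin}}]\label{wpd}
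If $g\in G$ is loxodromic and has the WPD property, then the normal closure of some positive power of $g$ is a free group, so that $G$ is not simple. Moreover, $G$ is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

\subsection{Non-rational surfaces}
The following lemma adapts the arguments given over $\C$ in \cite{Ure}.

\begin{lemma}\label{nonrational}
Let $S$ be a surface over a perfect field $\kk$ that is not geometrically rational, and let $G\subset\Bir(S)$ be an infinite simple group. Then $S$ has negative Kodaira dimension, and $G$ embeds into $\PGL_2(\kk(C))$ for a smooth projective curve $C$ of positive genus.
\end{lemma}

\begin{proof}
We may take $S$ smooth and projective. Assume that its Kodaira dimension is non-negative. Then $G$ acts by automorphisms on the minimal model $S'$ of $S_{\kb}$, and trivially on $\NS(S')$. So $G$ lies in an algebraic group acting faithfully on $S'$, and hence in its reduced neutral component. This component contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$, because $S'$ is not ruled. It is thus an abelian variety, a contradiction.

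Therefore $S_{\kb}$ is ruled over a curve of positive genus, and the ruling is its only conic fibration. By Lemma \ref{descent} it descends to $S\to B$, which is a morphism as $B$ has positive genus. The group $G$ acts trivially on $B$, hence faithfully on the generic fiber. Let $C\subset S$ be a smooth very ample curve; for finite $\kk$ it exists by \cite{Poo}. It dominates $B$, so it has positive genus, and the generic fiber becomes isomorphic to $\p^1$ over $\kk(C)$.
\end{proof}

\section{Subgroups containing loxodromic elements}

In this section we prove Theorem \ref{loxomain}. We may assume that $\kk$ is algebraically closed.

\subsection{Stabilizers of axes}
For a loxodromic $g\in\Cr_2(\kk)$, let $\St(g)\subset\Cr_2(\kk)$ be the group of elements that fix both $g^+$ and $g^-$. The signed translation length along $\Ax(g)$ is a homomorphism $\tau\colon\St(g)\to\R$, whose image is discrete by the gap property. Its kernel $\Fix(g)$ is the pointwise stabilizer of the axis. Every bounded subgroup of $\St(g)$ lies in $\Fix(g)$.

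The first lemma is a form of the rigidity of axes (compare \cite{SB} and \cite{CGL}). We include a short proof.

\begin{lemma}\label{rigid}
Let $g\in\Cr_2(\kk)$ be loxodromic.
\begin{enumerate}
\item For every $r>0$ there is an $N$ such that every $f\in\Cr_2(\kk)$ that moves each of the points $\ell,g\ell,\dots,g^N\ell$ by at most $r$ belongs to $\St(g)$.
\item $\Fix(g)$ is an algebraic subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements that move $g^n\ell$ by at most $r$ for all $|n|\leq M$ form the set
\[
Z_M=\bigcap_{|n|\leq M}g^n\,\Cr_2(\kk)_{\leq\cosh r}\,g^{-n}.
\]
The $Z_M$ are a decreasing sequence of closed subsets of the Noetherian space $Z_0$. So some $Z_M$ equals the intersection $Z_\infty$ of all of them. Since $g^n\ell\to g^{\pm}$ as $n\to\pm\infty$, we have $Z_\infty\subset\St(g)$. Set $N=2M$. If $f$ is as in (1), then $g^{-M}fg^M\in Z_M\subset\St(g)$, and hence $f\in\St(g)$.

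For $r>2d(\ell,\Ax(g))$ we have $\Fix(g)\subset Z_\infty$. The closure of $\Fix(g)$ is therefore a bounded subgroup of $\St(g)$, so it equals $\Fix(g)$.
\end{proof}

\begin{lemma}\label{product}
For any two loxodromic elements $g,h\in\Cr_2(\kk)$ there is a loxodromic element $w\in\langle g,h\rangle$ with $\Fix(w)\subset\Fix(g)\cap\Fix(h)$.
\end{lemma}

\begin{proof}
If $g^+=h^-$ or $g^-=h^+$, then $g^+\neq h^+$ and $g^-\neq h^-$. After possibly replacing $h$ by $h^{-1}$, we may thus assume that $g^+\neq h^-$ and $g^-\neq h^+$.

Let $w=g^mh^m$. Since $w(h^{-m}\ell)=g^m\ell$, the translates of $[h^{-m}\ell,\ell]\cup[\ell,g^m\ell]$ by the powers of $w$ form a bi-infinite broken geodesic. The lengths of its segments tend to infinity with $m$. The Gromov products at its corners are
\[
(h^{-m}\ell\mid g^m\ell)_\ell\quad\text{and}\quad(g^{-m}\ell\mid h^m\ell)_\ell,
\]
and by our assumption they are bounded independently of $m$. We apply the local-to-global principle and the stability of quasi-geodesics (\cite[Chapitre 3]{CDP}). For large $m$ the path is a quasi-geodesic, $w$ is loxodromic, and the path stays within a distance of $\Ax(w)$ that does not depend on $m$.

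For $0\leq n\leq m$, the point $g^n\ell$ is within $2d(\ell,\Ax(g))$ of $[\ell,g^m\ell]$, and $h^{-n}\ell$ is within $2d(\ell,\Ax(h))$ of $[h^{-m}\ell,\ell]$. So there is an $r$, independent of $m$, such that the elements of $\Fix(w)$ move all these points by at most $r$. For large $m$, Lemma \ref{rigid} applied to $g$ and to $h^{-1}$ gives $\Fix(w)\subset\St(g)\cap\St(h)$. The claim follows since $\Fix(w)$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{loxomain}}
Choose a loxodromic $g\in G$ for which $\dim\Fix(g)$ is minimal. Let $f\in G$. By Lemma \ref{product}, applied to $g$ and $fgf^{-1}$, there is a loxodromic $w\in G$ with
\[
\Fix(w)\subset\Fix(g)\cap f\Fix(g)f^{-1}.
\]
By minimality, the groups $\Fix(w)$, $\Fix(g)$ and $f\Fix(g)f^{-1}$ have the same dimension, hence the same neutral component. So $G$ normalizes $\Fix(g)^0$. The group $R=G\cap\Fix(g)^0$ is bounded and normal in $G$, and it has finite index in $G\cap\Fix(g)$.

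The set $Y\subset\h$ of fixed points of $R$ is convex and contains $\Ax(g)$, and $G/R$ acts on it. We check that the image of $g$ has the WPD property. Fix $z\in\Ax(g)$ and $r>0$, and let $N$ be given by Lemma \ref{rigid} for the constant $r+2d(z,\ell)$. Suppose that $f\in G$ moves $z$ and $g^Nz$ by at most $r$. By convexity of the displacement function, it moves $g^nz$ by at most $r$ for all $0\leq n\leq N$. Hence $f\in\St(g)$, and $|\tau(f)|\leq r$. As $\tau$ has discrete image, these elements $f$ lie in finitely many cosets of $G\cap\Fix(g)$, and so in finitely many cosets of $R$. Theorem \ref{wpd}, applied to the infinite group $G/R$, completes the proof.\qed

\section{Proof of Theorem \ref{mainthm} and Theorem \ref{structure}}

\subsection{The parabolic and elliptic case}
In this subsection $\kk$ is algebraically closed.

\begin{lemma}\label{paracase}
A simple group $G\subset\Cr_2(\kk)$ that contains a parabolic element preserves a conic fibration.
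\end{lemma}

\begin{proof}
By Theorem \ref{loxomain}, $G$ has no loxodromic element, so it fixes a point of $\h\cup\partial\h$. The only fixed point of a parabolic element is the class of its invariant fibration. Hence $G$ preserves this fibration. If it had arithmetic genus one, $G$ would act by automorphisms on its unique relatively minimal model $X$. Being infinite and simple, $G$ would act trivially on $\NS(X)$. It would then be bounded, which is absurd.
\end{proof}

\begin{lemma}\label{ellcase}
A simple group $G\subset\Cr_2(\kk)$ of elliptic elements is bounded, preserves a conic fibration, or is locally finite.
\end{lemma}

\begin{proof}
Let $\Gamma$ run over the finitely generated subgroups of $G$. By Theorem \ref{lpu}, the closures $\overline{\Gamma}$ are algebraic subgroups.

Assume first that $\dim\overline{\Gamma}_0>8$ for some $\Gamma_0$, and let $\Gamma\supset\Gamma_0$. Automorphism groups of del Pezzo surfaces have dimension at most $8$, so $\overline{\Gamma}$ preserves a conic fibration by Theorem \ref{mmp}. It preserves only one. Indeed, two distinct fibrations define a generically finite map to $\p^1\times\p^1$, and the actions on the two bases would give a homomorphism of algebraic groups $\overline{\Gamma}\to\PGL_2(\kk)^2$ with finite kernel. Since $\overline{\Gamma}_0\subset\overline{\Gamma}$, the fibration does not depend on $\Gamma$. It is therefore preserved by $G$.

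Otherwise, choose $\Gamma_0$ with $\dim\overline{\Gamma}_0$ maximal and let $H$ be the neutral component of $\overline{\Gamma}_0$. Then $H$ is the neutral component of $\overline{\Gamma}$ for all $\Gamma\supset\Gamma_0$, so $G$ normalizes $H$. If $G\subset H$, then $G$ is bounded. If not, then $G\cap H$ is trivial and each $\Gamma\supset\Gamma_0$ embeds into the finite group $\overline{\Gamma}/H$.
\end{proof}

The use of a compactness argument in the next proof goes back to Malcev. Urech applied it to torsion subgroups of $\Cr_2(\C)$ in \cite{UreEll}.

\begin{lemma}\label{locfin}
Let $G\subset\Cr_2(\kk)$ be infinite, simple and locally finite. Then $G$ is conjugate to a subgroup of $\PGL_3(\kk)$, or $\car(\kk)=p>0$ and $G\simeq\PSL_2(F)$ for an infinite algebraic extension $F$ of $\F_p$.
\end{lemma}

\begin{proof}
Let $N$ be the order of the Weyl group of type $E_8$. Call a finite subgroup {\it fibered} if it has a subgroup of index at most $N$ that preserves a conic fibration. A del Pezzo surface $X\not\simeq\p^2$ carries a conic bundle, and $\aut(X)$ acts on $\Pic(X)$ through a group of order at most $N$. By Theorem \ref{mmp}, a finite group that is not fibered is therefore conjugate to a subgroup of $\PGL_3(\kk)$.

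Assume that some finite subgroup $\Gamma_0\subset G$ is not fibered. After conjugation, $\Gamma_0\subset\PGL_3(\kk)$. The stabilizer of a point preserves a pencil of lines, so all orbits of $\Gamma_0$ in $\p^2$ have more than $N$ points. A finite subgroup $\Gamma\supset\Gamma_0$ of $G$ is not fibered either, so $\varphi\Gamma\varphi^{-1}\subset\PGL_3(\kk)$ for some $\varphi\in\Cr_2(\kk)$. Lemma \ref{noether}, applied to $\Gamma_0$, shows that $\varphi$ is an automorphism. Hence $G\subset\PGL_3(\kk)$.

Assume now that every finite subgroup $\Gamma\subset G$ is fibered. Choose for each $\Gamma$ a subgroup $\Gamma'$ of index at most $N$ and an embedding $\Gamma'\to\J$. Fix an ultrafilter on the set of finite subgroups of $G$ that contains all the sets $\{\Gamma\mid\Gamma\supset\Gamma_0\}$. The elements that lie in $\Gamma'$ for almost all $\Gamma$ form a subgroup of index at most $N$ in $G$, which must be $G$. So $G$ embeds into an ultrapower of $\J$. This ultrapower is of the form $\PGL_2(K_1)\ltimes\PGL_2(K_2)$, where $K_1$ and $K_2$ are ultrapowers of $\kk$ and $\kk(t)$. Hence $G$ embeds into $\PGL_2(K)$ for an algebraically closed field $K$ with $\car(K)=\car(\kk)$.

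By Dickson's classification (see \cite{Fab}), a finite subgroup of $\PGL_2(K)$ that is not metabelian and has more than $60$ elements is conjugate to $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ for a finite subfield $\F_q\subset K$. This applies to all finite subgroups of $G$ that contain a suitable one. In particular, $\car(\kk)=p>0$. As $G$ is perfect, it is the directed union of their derived subgroups, which are conjugates of groups $\PSL_2(\F_q)$. We may assume that one of them is the standard subgroup $\PSL_2(\F_{q_0})$. Suppose that $h\PSL_2(\F_q)h^{-1}$ contains it. The fixed points of the elements of order $p$ of this larger group form the set $h(\p^1(\F_q))$, which thus contains $0$, $1$ and $\infty$. It follows that $h\in\PGL_2(\F_q)$. So $G$ is a directed union of standard subgroups $\PSL_2(\F_q)$, as claimed.
\end{proof}

\subsection{Del Pezzo surfaces and conic fibrations}
In this subsection $\kk$ is perfect. Recall that $\PGL_1(A)$ is the automorphism group of the Severi-Brauer variety of $A$.

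\begin{lemma}\label{quaternion}
Let $A$ be a quaternion algebra over $\kk(t)$ that splits over an extension of $\kk(t)$ which is purely transcendental over $\kk$. If $\PGL_1(A)$ contains a non-abelian simple group $G$, then $A$ is split.
\end{lemma}

\begin{proof}
The derived subgroup of the preimage of $G$ in $A^\times$ is a non-trivial perfect group. Let $b$ be a closed point of $\p^1_{\kk}$, with uniformizer $\pi$, and assume that the completion $D$ of $A$ at $b$ is a division algebra. Let $\OO_D$ be its valuation ring and $\m$ the maximal ideal. If the division ring $\OO_D/\m$ were commutative, the series
\[
D^\times\supset\OO_D^\times\supset1+\m\supset1+\m^2\supset\cdots
\]
would have abelian quotients and trivial intersection, and $D^\times$ would have no non-trivial perfect subgroup. So $\OO_D/\m$ has dimension at least $4$ over its center. It is a quotient of $\OO_D/\pi\OO_D$, which has dimension $4$ over the residue field $\kk(b)$. Hence $\OO_D/\pi\OO_D$ is central simple over $\kk(b)$, and $\OO_D$ is an Azumaya algebra.

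At the other closed points the completion of $A$ is split, and its maximal orders are matrix algebras. A maximal order of $A$ over $\p^1_{\kk}$ is therefore an Azumaya algebra. As $\Br(\p^1_{\kk})=\Br(\kk)$, the class of $A$ comes from a class in $\Br(\kk)$. The latter vanishes in a purely transcendental extension of $\kk$, so it is zero.
\end{proof}

\begin{lemma}\label{models}
Let $S$ be a geometrically rational surface over $\kk$ and let $G\subset\Bir(S)$ be a non-abelian simple group as in case (1) or (2) of Theorem \ref{structure}. Then one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is exceptional for $\kk$;
\item[(b)] $G$ embeds into $\PGL_1(A)$, where $A$ has degree $3$ over $\kk$, or degree $2$ over the function field of a smooth conic $B$;
\item[(c)] $G$ is conjugate to a group of automorphisms of a form of $\p^1\times\p^1$ of Picard rank one, and $G$ embeds into $\PGL_1(A)$, where $A$ has degree $2$ over a quadratic extension of $\kk$.
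\end{enumerate}
If $S$ is rational, one can take $A$ split and $B=\p^1$.
\end{lemma}

\begin{proof}
If $S$ is rational, every projective variety that receives a rational map from $S$ has a $\kk$-point, by the Lang-Nishimura lemma. Note also that a group of automorphisms of a smooth conic over $\kk$ falls under (b), by extension of scalars to $\kk(t)$.

Suppose that $G$ preserves a conic fibration $S\dashrightarrow B$. Here $B$ is a smooth conic, and $G$ acts faithfully either on $B$ or on the generic fiber. This gives (b). If $S$ is rational, then $B\simeq\p^1$, and in the second case the quaternion algebra of the generic fiber is split by Lemma \ref{quaternion}, because it splits over $\kk(S)$.

Now let $G\subset\aut(X)$ for a del Pezzo surface $X$ of degree $d$ birational to $S$.

If $d=9$, then $X$ is a Severi-Brauer surface, and it is $\p^2$ if $S$ is rational. If $X_{\kb}$ is the blow-up of $\p^2$ in one point, we contract the exceptional curve and return to $d=9$.

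Let $X_{\kb}\simeq\p^1\times\p^1$, and let $L$ be the field of definition of the two rulings. Either $L=\kk$, or $L$ is quadratic over $\kk$ and $X$ has Picard rank one. We have $X_L\simeq C_1\times C_2$ for two smooth conics over $L$, which are split if $X$ has a $\kk$-point. The group $G$ cannot exchange the rulings, so it acts faithfully on $C_1$ or on $C_2$. This gives (b) or (c).

If $d$ is $7$ or $6$, then $\aut(X_{\kb})$ is solvable, so this case does not occur. If $d$ is $5$ or $4$, then $\aut(X_{\kb})$ embeds into the Weyl group $\mathcal{S}_5$ or $(\Z/2\Z)^4\rtimes\mathcal{S}_5$, so $G\simeq\mathcal{A}_5$.

Let $d=3$. By \cite[Theorem 1.1]{DD}, the group $\aut(X_{\kb})$ is solvable or isomorphic to $\mathcal{S}_5$, unless $\car(\kk)=2$ and $X_{\kb}$ is the Fermat cubic, whose automorphism group is $\PSU_4(2)$. The non-solvable maximal subgroups of $\PSU_4(2)$ are $(\Z/2\Z)^4\rtimes\mathcal{A}_5$ and $\mathcal{S}_6$. So it remains to show that $G\simeq\PSU_4(2)$ implies $\F_4\subset\kk$. In this case the anticanonical embedding gives $G\subset\PGL_4(\kk)$, and some element of $G$ is conjugate over $\kb$ to $\operatorname{diag}(\omega,1,1,1)$, where $\omega$ has order $3$. A lift to $\GL_4(\kk)$ has a simple eigenvalue $c\omega$ and a triple eigenvalue $c$. Both are Galois invariant, so $\omega\in\kk$.

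If $d=2$, the anticanonical double cover gives a homomorphism $\aut(X)\to\PGL_3(\kk)$ with kernel of order at most $2$, so $G$ embeds into $\PGL_3(\kk)$. If $d=1$, then $G$ fixes the base-point of $|-K_X|$, and $G$ embeds into $\PGL_2(\kk)$ by Lemma \ref{fixedpoint}.
\end{proof}

\begin{lemma}\label{traces}
Let $q\geq7$ be a power of $p=\car(\kk)$. If $\PSL_2(\F_q)$ embeds into a group $\PGL_1(A)$ as in Lemma \ref{models}(b), then $\F_q\subset\kk$.
\end{lemma}

\begin{proof}
The group $\PSL_2(\F_q)$ has an element of order $m=(q+1)/\gcd(2,q-1)$ that is conjugate to its inverse. Let $a\in A^\times$ represent it. For a primitive $m$-th root of unity $\zeta$, the element $\zeta+\zeta^{-1}$ generates $\F_q$ over $\F_p$. Indeed, it lies in $\F_r$ if and only if $r\equiv\pm1$ modulo $m$, and $m>\sqrt{q}+1$. So it is enough to find such a $\zeta$ with $\zeta+\zeta^{-1}\in\kk$.

If $A$ has degree $2$, let $\zeta$ be the ratio of the eigenvalues of $a$. In terms of the reduced trace and norm, $\zeta+\zeta^{-1}+2=\Trd(a)^2/\Nrd(a)$. This element of $\kk(B)$ is algebraic over $\kk$, so it lies in $\kk$.

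If $A$ has degree $3$, the eigenvalues of $a$, counted with multiplicity, are permuted by a map $\lambda\mapsto c/\lambda$. This involution fixes one of them. As $m>2$, they are of the form $\lambda\zeta,\lambda,\lambda\zeta^{-1}$, where $\zeta$ has order $m$. For $s=1+\zeta+\zeta^{-1}$, both $s^2=\Trd(a)\Trd(a^{-1})$ and $s^3=\Trd(a)^3/\Nrd(a)$ lie in $\kk$. Hence $s\in\kk$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{structure}]
By Theorem \ref{loxomain}, $G$ contains no loxodromic element. If $G$ is bounded, we apply Theorem \ref{mmp}. Assume that $G$ is unbounded. Then it preserves at most one fibration over $\kb$. If it preserves a conic fibration over $\kb$, Lemma \ref{descent} gives case (2). Otherwise, Lemmas \ref{paracase}, \ref{ellcase} and \ref{locfin} show that $\car(\kk)=p>0$ and $G\simeq\PSL_2(F)$ for an infinite field $F\subset\overline{\F}_p$.

Suppose that $F\not\subset\kk$. Choose a finite subfield $\F_q\subset F$, not contained in $\kk$, such that $\Gamma=\PSL_2(\F_q)$ has more than $|\PSU_4(2)|=25920$ elements. Let $\F_q\subset\F_{q'}\subset F$. The finite group $\PSL_2(\F_{q'})$ is not exceptional. By Theorem \ref{mmp} and Lemmas \ref{models} and \ref{traces}, it acts by automorphisms on a birational model $X_{q'}$ of $S$ that is a form of $\p^1\times\p^1$ of Picard rank one.

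The group $\Gamma$ has no fixed point in $X_q(\kb)$, since point stabilizers in $\aut(\p^1\times\p^1)$ are solvable. It has no proper subgroup of index less than $8$, since it is simple of order greater than $7!$. By Lemma \ref{noether}, all the maps $X_q\dashrightarrow X_{q'}$ are isomorphisms. So $G\subset\aut(X_q)$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We first show that the conditions are necessary. Let $G\subset\Bir(S)$. If $\kk$ is perfect, parts (3) and (4) follow from Lemma \ref{nonrational}. Parts (1) and (2) follow from Theorem \ref{structure} and Lemma \ref{models}, because the groups in case (3) of Theorem \ref{structure} embed into $\PGL_2(\kk)$.

Let $\kk$ be imperfect of characteristic $p$. Put $\kk_n=\kk^{1/p^n}$ and $\kk'=\bigcup_n\kk_n$, and apply the above to $G\subset\Bir(S_{\kk'})$. An element of $\kk'$ that is algebraic over $\F_p$ lies in $\kk$. So we are done if $G$ is exceptional for $\kk'$, or as in case (3) of Theorem \ref{structure}, or finite in parts (3) and (4).

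In the other cases, the embedding constructed in Lemma \ref{nonrational} or \ref{models} is the action induced by $G$ on a Severi-Brauer variety $P$. Up to a finite extension of scalars, $P$ is the target of an equivariant dominant rational map from $S_{\kk'}$, the generic fiber of an invariant fibration, or the projectivized tangent plane at a fixed point of a birational model. Only finitely many varieties, maps and rational points enter into the construction of $P$ and, where needed, into its identification with a projective space. They all descend to $\kk_n$ for some $n$. The elements of $G$ are defined over $\kk$, so they induce birational transformations of the descended variety. These are automorphisms, since they become automorphisms after a field extension. Hence $G$ satisfies the required condition with $\kk_n$ in place of $\kk$. But $x\mapsto x^{p^n}$ is an isomorphism from $\kk_n$ to $\kk$, and the conditions depend only on the isomorphism class of the field.

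We now show that the conditions are sufficient. If $A$ has degree $3$ over $\kk$, then $\PGL_1(A)$ acts on a Severi-Brauer surface. If $A$ has degree $2$ over a separable quadratic extension, it acts on the Weil restriction of a conic. If $A$ has degree $2$ over the function field of a smooth conic $B$, it acts birationally on a conic bundle over $B$. These actions are faithful, and the surfaces are geometrically rational. They are rational if $A$ is split and $B=\p^1$.

The group $\mathcal{A}_5$ acts faithfully on the rational surface $M_{0,5}$ over any field. In characteristic $2$, consider the smooth cubic surfaces
\[
x_0x_1^2+x_1x_0^2+x_2x_3^2+x_3x_2^2=0\qquad\text{and}\qquad x_0^3+x_1^3+x_2^3+x_3^3=0
\]
(compare \cite{Vik} and \cite{DD}). The first is invariant under $\Sp_4(\F_2)\simeq\mathcal{S}_6$ and contains the disjoint lines $x_0=x_2=0$ and $x_1=x_3=0$. The second is invariant under $\PSU_4(2)\subset\PGL_4(\F_4)$ and contains the disjoint lines $\{x_0=cx_1,\ x_2=cx_3\}$ for $c\in\F_4^\times$. So they are rational over $\F_2$ and $\F_4$ respectively. This proves (1) and (2).

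The group $\PGL_2(\kk(C))$ acts birationally on $\p^1\times C$. Finally, every symmetric group $\mathcal{S}_n$ is the Galois group of a regular extension of $\kk_0(t)$, where $\kk_0$ is the prime field (\cite[Section 16.2]{FJ}). It therefore acts faithfully on a smooth projective curve $C$ over $\kk$. For $n\geq7$ the genus of $C$ is at least $2$, by Dickson's classification and because automorphism groups in genus one are solvable. Hence every finite group acts faithfully on surfaces $\p^1\times C$ and $C\times C$ as required in (3) and (4).
\end{proof}

\section{Unbounded locally finite subgroups}

We prove Theorem \ref{exotic} by conjugating a bounded group by an infinite product of transformations that centralize larger and larger finite subgroups. Wright used this idea to construct unbounded abelian groups of automorphisms of the affine plane (\cite{Wri}). Here the Frobenius map supplies the centralizing elements.

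We work over $\overline{\F}_p$ and let $G=\PSL_2(F)$ act diagonally on $\p^1\times\p^1$, with coordinates $(x,y)$. Let $f_1$ and $f_2$ be the classes of the fibrations given by $x$ and $y$. Let $\Lambda\subset\h$ be the geodesic joining them and $o=(f_1+f_2)/\sqrt2\in\Lambda$. For $z\in\h$, orthogonal projection to the span of $f_1$ and $f_2$ gives
\begin{equation}\label{distance}
\cosh^2d(z,\Lambda)=2(z\cdot f_1)(z\cdot f_2).
\end{equation}
The group $G$ has no finite orbit of proper or infinitely near points. As the coefficients of a vector in the Picard-Manin space are square summable, the vectors fixed by $G$ are the linear combinations of $f_1$ and $f_2$. So $\Lambda$ is the set of fixed points of $G$ in $\h$, and the two projections are the only $G$-invariant fibrations.

For a finite subfield $\F_q\subset F$, let $C_q$ be the group of birational transformations defined over $\F_p$ that commute with $\PSL_2(\F_q)$.

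\begin{lemma}\label{step}
Let $\F_q\subset F$ and let $c$ be a birational transformation of $\p^1\times\p^1$.
\begin{enumerate}
\item For every integer $D$ there are $a\in C_q$ and $\gamma\in G$ such that $(ca)\gamma(ca)^{-1}$ moves $o$ by more than $D$.
\item For every fibration there are $a\in C_q$ and $\gamma\in G$ such that $(ca)\gamma(ca)^{-1}$ does not preserve it.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geq2$, let $a_m\in\PGL_2(\F_p(x))$ be the M\"obius transformation in the variable $y$ that sends $x,x^q,x^{q^2}$ to $x,x^q,x^{q^m}$. Each curve $y=x^{q^i}$ is invariant under $\PSL_2(\F_q)$. Since a M\"obius transformation is determined by the images of three points, $a_m\in C_q$. The $a_m$ fix $f_1$. Their degrees tend to infinity, because $a_m$ maps the curve $y=x^{q^2}$ to the curve $y=x^{q^m}$.

Let $z_m=a_m^{-1}c^{-1}o$. Then $z_m\cdot f_1$ is a positive constant and $z_m\cdot o\to\infty$. So $z_m\cdot f_2\to\infty$, and $d(z_m,\Lambda)\to\infty$ by \eqref{distance}. The circumcenter of the bounded set $Gz_m$ is fixed by $G$, so it lies on $\Lambda$. Therefore $\sup_{\gamma\in G}d(\gamma z_m,z_m)\geq d(z_m,\Lambda)$, which proves (1).

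For (2), let $f$ be the image under $c^{-1}$ of the class of the fibration. We need an $a\in C_q$ with $a^{-1}f\notin\{f_1,f_2\}$. If $f\notin\{f_1,f_2\}$, take $a=\id$. If $f=f_2$, take an $a_m$ that does not fix $f_2$; there is one because the $a_m$ have unbounded degree. The case $f=f_1$ follows by exchanging $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
There are countably many fibrations over $\overline{\F}_p$. Let $T_0,T_1,\dots$ be a list of all of them and of all positive integers. Put $c_0=\id$ and $q_0=p$. Given $c_n$ and $q_n$, apply Lemma \ref{step} to $T_n$ to obtain $a\in C_{q_n}$ and $\gamma_n\in G$. Set $c_{n+1}=c_na$, and choose a finite field $\F_{q_n}\subset\F_{q_{n+1}}\subset F$ with $\gamma_n\in\PSL_2(\F_{q_{n+1}})$. We make these choices so that the fields exhaust $F$.

For $\gamma\in\PSL_2(\F_{q_n})$, the element $c_j\gamma c_j^{-1}$ is the same for all $j\geq n$. Denote it by $\rho(\gamma)$. This defines an injective homomorphism $\rho\colon G\to\Cr_2(F)$ with $\rho(\gamma_n)=c_{n+1}\gamma_nc_{n+1}^{-1}$. By construction, $\rho(G)$ is unbounded and preserves no fibration defined over $\overline{\F}_p$.

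Suppose that $\rho(G)$ preserves a fibration over $\kb$. It is unique, as $\rho(G)$ is unbounded. The corresponding pencil of curves is then invariant under $\aut(\kb/\overline{\F}_p)$. The fixed field of this group is $\overline{\F}_p$, so the pencil is defined over $\overline{\F}_p$, a contradiction.
\end{proof}

\section{Non-K\"ahler surfaces}

We refer to \cite{BHPV} for the classification of compact complex surfaces. Such a surface is non-K\"ahler if and only if $b_1$ is odd. If in addition its algebraic dimension is $0$, it is of class VII. For a surface $S$ of class VII one has $b_1=1$, $H^1(S,\OO_S)\simeq H^1(S,\C)$ and $H^2(S,\OO_S)=0$. The intersection form is negative definite, $\chi_{\rm top}(S)=b_2=-K_S^2$, and there is an exact sequence
\begin{equation}\label{pic}
0\to H^1(S,\C)/H^1(S,\Z)\to\Pic(S)\to H^2(S,\Z)\to0.
\end{equation}

Lefschetz formulas were applied to finite groups acting on surfaces without curves in \cite{PS}. To handle automorphisms of infinite order, we apply the holomorphic formula to many line bundles at once.

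\begin{proposition}\label{classvii}
Let $S$ be a surface of class VII with $b=b_2(S)>0$ that contains no curve. Then $\aut(S)$ is virtually abelian.
\end{proposition}

\begin{proof}
As $b_1=1$ and the intersection form is definite, the automorphisms that act trivially on $H^*(S,\Z)$ form a subgroup of finite index. By \eqref{pic}, this subgroup acts on $\Pic(S)$ through the abelian group $\Hom(H^2(S,\Z),\C/\Z)$. It is thus enough to show that an automorphism $g$ acting trivially on $H^*(S,\Z)$ and on $\Pic(S)$ is the identity.

Suppose that $g\neq\id$. Since $S$ has no curves, $g$ has finitely many fixed points. Consider the algebra
\[
W=\prod_{g(x)=x}\OO_{S,x}/(z_1-g^*z_1,\,z_2-g^*z_2),
\]
where $z_1,z_2$ are local coordinates at $x$. By the topological Lefschetz formula, $\dim W=\chi_{\rm top}(S)=b$. Let $L$ be a line bundle with an isomorphism $g^*L\to L$. On the fixed subspace of $g$, this isomorphism is the multiplication by a unit $u_L\in W$, and $u_L$ is multiplicative under tensor products. The holomorphic Lefschetz formula for isolated, possibly degenerate, fixed points (\cite{Tol}) states that
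\begin{equation}\label{lefschetz}
\sum_i(-1)^i\tr\big(g\mid H^i(S,L)\big)=\Res(u_L).
\end{equation}
Here $\Res\colon W\to\C$ sends $u$ to the sum of the Grothendieck residues of $u\,dz_1\wedge dz_2$ with respect to $(z_1-g^*z_1,z_2-g^*z_2)$. We only use that it is a linear form independent of $L$.

By Donaldson's theorem (\cite{Don}), $H^2(S,\Z)$ modulo torsion has an orthogonal basis $e_1,\dots,e_b$ with $e_i^2=-1$. The class of $K_S$ is characteristic and has square $-b$, so after changing signs it equals $\sum e_i$. By \eqref{pic}, we can choose line bundles $L_i$ of class $e_i$ with $L_1\otimes\dots\otimes L_b\not\simeq K_S$. Fix isomorphisms $g^*L_i\to L_i$ and let $u_i\in W$ be the corresponding units. For $I\subset\{1,\dots,b\}$ put $L_I=\bigotimes_{i\in I}L_i$ and $u_I=\prod_{i\in I}u_i$.

For a line bundle $L$ of class $\sum n_ie_i$, the Riemann-Roch formula gives
\[
\chi(L)=-\tfrac12\sum n_i(n_i-1).
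\]
As $S$ has no curves, $H^0(S,L)=0$ unless $L\simeq\OO_S$, and $H^2(S,L)=0$ unless $L\simeq K_S$. So $L_I$ has no cohomology if $I\neq\emptyset$. For $L_\emptyset=\OO_S$ the left side of \eqref{lefschetz} is $1-1=0$. On the other hand, the only cohomology group of $L_j^{-1}$ is a one-dimensional $H^1$, on which $g$ acts invertibly. Hence
\[
\Res(u_I)=0\ \text{ for all } I,\qquad \Res(u_j^{-1})\neq0\ \text{ for all } j.
\]

Let $V_j\subset W$ be the span of the $u_I$ with $I\subset\{1,\dots,j\}$. The $b+1$ spaces $V_0\subset\dots\subset V_b$ have dimensions between $1$ and $b$, so $V_{j-1}=V_j$ for some $j$. Multiplication by the unit $u_j$ then maps $V_{j-1}$ into itself, and hence onto itself. As $1\in V_{j-1}$, we obtain $u_j^{-1}\in V_{j-1}\subset\ker(\Res)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonkahler}]
Let $G$ be an infinite simple group of bimeromorphic transformations of a non-K\"ahler surface $S$. We may assume that $S$ is minimal, and then $G\subset\aut(S)$ (\cite[Proposition 3.5]{PS}).

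If $G$ preserves an irreducible curve, it embeds into $\PGL_2(\C)$. Indeed, either it acts faithfully on the normalization, which must then be $\p^1$, or it fixes the curve pointwise and Lemma \ref{fixedpoint} applies.

If $S$ has algebraic dimension $1$, its algebraic reduction is an equivariant elliptic fibration $S\to B$. Either $G$ acts faithfully on $B$, and then $B\simeq\p^1$, or $G$ preserves a smooth fiber. In both cases we are done. If the algebraic dimension is $0$, then $S$ has only finitely many irreducible curves, and $G$ preserves each of them.

It remains to exclude that $S$ is of class VII and has no curves. By Proposition \ref{classvii}, we would have $b_2(S)=0$. By the theorem of Bogomolov, Li-Yau-Zheng and Teleman (see \cite{Tel}), $S$ is then an Inoue surface. So $S=(\mathbb{H}\times\C)/\Pi$, where $\mathbb{H}$ is the upper half-plane and $\Pi$ acts on $\mathbb{H}$ through a non-abelian group of real affine maps. By Liouville's theorem, every automorphism of $\mathbb{H}\times\C$ has the form $(w,z)\mapsto(\gamma(w),\alpha(w)z+\beta(w))$. If it normalizes $\Pi$, then $\gamma$ fixes $\infty$, the only point of $\partial\mathbb{H}$ fixed by $\Pi$. The normalizer of $\Pi$ is therefore solvable, and so is its quotient $\aut(S)$. This is a contradiction.

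Conversely, let $C$ be a smooth projective curve of genus $g\neq1$. Remove the zero section from its tangent bundle and divide by the group generated by the multiplication by $2$. The result is a compact complex surface on which $\aut(C)$ acts faithfully. It is diffeomorphic to the product of a circle with a circle bundle over $C$ of non-zero Euler number, so $b_1=2g+1$ is odd. Taking $C=\p^1$ gives an action of $\PGL_2(\C)$, and curves of genus at least $2$ give actions of all finite groups.
\end{proof}

\end{document}
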